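\documentclass[11pt,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
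\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{para}{9pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\begin{document}

\title{Shafarevich--Tate groups in quadratic extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11R29, 11R58, 14F20}
\keywords{Shafarevich--Tate group, class group, quadratic twist, additive polynomial}

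\begin{abstract}
Let $A$ be a nonzero abelian variety over a global function field $K$ of characteristic $p$. We prove that every finite abelian group of order prime to $p$ is a direct summand of $\Sha(A_L)$, and at the same time of the class group of $L$, for infinitely many quadratic extensions $L/K$. The same holds in every degree $d\ge 2$. In particular, for each prime $l\neq p$, the $l$-torsion of the Shafarevich--Tate group is unbounded among the quadratic twists of $A$. Nothing is assumed about $A$, the constant field of $K$, or the finiteness of $\Sha$. The elements come from torsors on a curve built from additive polynomials. A reciprocity law shows that they are nontrivial, so no bound on Mordell--Weil ranks is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field, $A$ a nonzero abelian variety over $K$, and $l$ a prime different from the characteristic of $K$. We ask how large $\Sha(A_L)[l]$ can become when $L/K$ has a fixed degree prime to $l$, above all when $L/K$ is quadratic. The question grows out of two conjectures, on class groups and on Selmer groups, that \v{C}esnavi\v{c}ius compared in \cite[1.1, 1.2, 1.9]{Ces15}. We state them together, and then strengthen the second.

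\begin{conj}\label{conj-sel}
Neither $\#\Cl(L)[l]$ nor $\#\Sel_l A_L$ stays bounded as $L$ runs through the quadratic extensions of $K$.
\end{conj}

\begin{conj}\label{conj-sha}
Already $\#\Sha(A_L)[l]$ does not stay bounded as $L$ runs through the quadratic extensions of $K$.
\end{conj}

\begin{rem}
When $l$ divides the degree, the ramified places of $L/K$ supply Selmer classes, as in genus theory. This underlies the results of \cite{Ces17} on Selmer groups and of \cite{CS10}, \cite{OX22}, \cite{KY26} on Shafarevich--Tate groups. For quadratic extensions and odd $l$ there is no such local source, and over number fields both conjectures are then open in every case.
\end{rem}

\begin{rem}
Over function fields, Conjecture \ref{conj-sel} is proved in \cite[5.1 and 5.5]{Ces15} after $K$ is replaced by a finite extension depending on $l$ and $A$. The proof starts from the twists of large rank in \cite{TS67} and says nothing about $\Sha$. The result closest to ours is due to Biswas and Creutz \cite[Thm.~1.1]{BC26}: if the characteristic $p$ is odd and $A$ is \emph{constant} with a simple factor that is not supersingular, then every finite abelian group of order prime to $p$ embeds into $\Sha$ of infinitely many quadratic twists of $A$. They twist by supersingular curves, so that the rank is $0$ for reasons of Frobenius slopes. Homological stability gives statistical results on class groups \cite{EVW16} and on Selmer groups \cite{EL23}, \cite{LL25}, but it requires the constant field to be large in terms of the group that one wants to find. It therefore does not give unboundedness over a fixed $K$.
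\end{rem}

We prove Conjecture \ref{conj-sha} for every abelian variety over every global function field, in a form that prescribes the group structure.

\begin{thm}[Theorem \ref{main}]\label{main-intro}
Let $A$ be a nonzero abelian variety over a global function field $K$ of characteristic $p$, let $H$ be a finite abelian group of order prime to $p$, and let $d\ge 2$. There are infinitely many separable extensions $L/K$ of degree $d$ for which $H$ is isomorphic to a direct summand of $\Sha(A_L)$ and to a direct summand of $\Cl(L)$.
\end{thm}

\begin{cor}[Corollary \ref{twists}]
For $A$ and $H$ as above, infinitely many quadratic twists $A'$ of $A$ have a subgroup of $\Sha(A')$ isomorphic to $H$. If $\#H$ is odd, the subgroup may be taken to be a direct summand.
\end{cor}

\begin{rem}
The theorem covers nonisotrivial and supersingular $A$, as well as $p=2$. A finite direct summand meets the maximal divisible subgroup trivially, so the elements that we construct are not explained by a possible failure of the finiteness of $\Sha$. Since $\Sel_l A_L$ surjects onto $\Sha(A_L)[l]$, the function field case of Conjecture \ref{conj-sel} is a consequence.
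\end{rem}

\begin{rem}
We prove nothing over number fields, where Conjectures \ref{conj-sel} and \ref{conj-sha} for odd $l$ remain open, as do the Iwasawa-theoretic conjectures of \cite[\S8]{Ces15}. Our curves depend on additive polynomials, which have no counterpart in characteristic $0$. We also do not treat the $p$-primary part of $\Sha$, and we do not control the complement of $H$.
\end{rem}

\begin{pp}[The method of the proof]
Let $X$ be a curve over $K$ with a map $\pi\colon X\to\bP^1$ of degree $d$ that is totally ramified over $0$. An $A[n]$-torsor $\xi$ on $X$ can be restricted to the fiber $\Spec L$ over a point $t\in K$. If $\xi$ is trivial over $0$ and $t$ is close to $0$ at the bad places, the restriction is a Selmer class of $A_L$. There are two difficulties.

The first is to show that this class does not come from $A(L)$, although the rank of $A(L)$ is unknown. Given a second torsor $\eta$ under the dual of $A[n]$, we pair the obstruction to lifting $\xi$ to $A[n^2]$ against $\eta$. On $X$ this gives a character $\theta\colon G_K\to\bZ/n$, and on $\Spec L$ it gives an element of $\bZ/n$ that vanishes if the class comes from $A(L)$. The reciprocity law of Theorem \ref{recip} says that this element is, up to sign, the value of $\theta$ on the polar divisor of $t$. It can therefore be prescribed by the Chebotarev theorem.

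The second is to find an $X$ with many pairs $(\xi,\eta)$ and independent characters $\theta$ while $d$ stays fixed. We use the pencil $(T^p-T)h(z)=\lambda$, where $\deg h=d$. Over a large extension $F/K$ it has members with full level $n$ structure, and these carry $A[n]$-torsors. Up to a Frobenius twist, any finite set of members and all their Galois conjugates are covered by a single curve $P(t)h(z)=1$ over $K$, which still has degree $d$ over the $t$-line. We trace the torsors down to this curve. Finally, we arrange that at a chosen place of $K$ exactly one of the conjugates degenerates. The Picard--Lefschetz formula then computes $\theta$ on the inertia group of that place.
\end{pp}

\begin{pp}[Sources of the ideas]
Specializing torsors on a curve to obtain ideal classes is a method of Mestre \cite{Mes83}; see also \cite{BG18}. Its analogue for $\Sha$ is close to visibility \cite{CM00}. The pairing that we use is modeled on the Cassels--Tate pairing, viewed as an obstruction to lifting as in \cite{MS21}, and $\theta$ plays the role of a governing field as in \cite{Smi16}. The additive polynomials of \S\ref{cover} go back to Ore \cite{Ore33}. Artin--Schreier covers with many quotients have been used to produce large Mordell--Weil ranks, for instance in \cite{BDS04} and \cite{PU16}.
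\end{pp}

\begin{pp}[The contents of the paper]
The reciprocity law is proved in \S\ref{rec}. Members of the pencil with level structure and prescribed degeneration are constructed in \S\ref{pencil}, and they are covered by one curve in \S\ref{cover}. These ingredients are combined in \S\ref{summands}. Appendix \ref{app-a} collects formal properties of relative \'etale cohomology, and Appendix \ref{app-b} computes the local monodromy of the pencil.
\end{pp}

\begin{pp}[Notation]
From now on $K$ is a global function field of characteristic $p$ and $S$ is its smooth proper curve. Places $v$ of $K$ are identified with closed points of $S$; the completion is $K_v$ and its ring of integers is $\cO_v$. For a finite extension $L/K$ and an open $U\subset S$, we write $U^L$ for the normalization of $U$ in $L$. The class group is $\Cl(L)=\Pic^0(S^L)$. The polar divisor of $t\in K$ is $(t)_\infty$. We fix $d\ge2$ and a monic separable polynomial $h\in\bF_p[z]$ of degree $d$; for $d=2$ one may take $h=z^2-z$.
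\end{pp}

\begin{pp}[Conventions]
A separable closure of a field $F$ is denoted by $\ov F$ and its Galois group by $G_F$. Cohomology is \'etale. The integers $n$, $n'$, $n_i$, $N$ are positive and prime to $p$. For a finite locally constant sheaf or Galois module $M$ killed by $n$, we set $M^D=\Hom(M,\mu_n)$. The signs written as $\pm$ depend only on conventions and play no role.
\end{pp}

\section{A reciprocity law for specialized torsors}\label{rec}

\begin{pp}[The setup]\label{setup}
Fix a nonempty open $U\subsetneq S$ and put $\Sigma=S\setminus U$. Let $\cA$ be an abelian scheme over $U$ or $\bG_{m,U}$, with generic fiber $A$. Let $\cX\to U$ be a smooth proper curve with geometrically connected fibers and generic fiber $X$. Suppose that we are given a section $o\in\cX(U)$ and a finite flat $U$-morphism $\pi\colon\cX\to\bP^1_U$ such that the preimage of the zero section $0_U$ is, as a set, $o(U)$.

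For a finite locally constant sheaf $M$ on $U$ of order prime to $p$, put
\[
\cH(M)=H^1(X_{\ov K},M).
\]
This $G_K$-module is unramified on $U$, and it is an exact functor of $M$. If $M$ is killed by $n$, there is a $G_K$-invariant cup product pairing $\langle\ ,\ \rangle\colon\cH(M)\times\cH(M^D)\to\bZ/n$. By Lemma \ref{leray}(a),
\[
\cH(M)^{G_K}=H^1(\cX,o;M),
\]
so an invariant class may be viewed as a class on $\cX$ that vanishes along $o$.
\end{pp}

\begin{pp}[The character attached to two torsors]\label{theta}
Let $\xi\in\cH(A[n])^{G_K}$ and $\eta\in\cH(A[n']^D)^{G_K}$. Using the exact sequence
\begin{equation}\label{bock}
0\to A[n']\to A[nn']\xrightarrow{\,n'\,}A[n]\to0,
\end{equation}
lift $\xi$ to $\wt\xi\in\cH(A[nn'])$. The cocycle $g\mapsto g\wt\xi-\wt\xi$ takes values in $\cH(A[n'])$, and we set
\[
\theta_{\xi,\eta}(g)=\langle g\wt\xi-\wt\xi,\ \eta\rangle\in\bZ/n'\qquad\text{for } g\in G_K.
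\]
Since $\eta$ is invariant, $\theta_{\xi,\eta}$ is a homomorphism that does not depend on $\wt\xi$. It is unramified on $U$, so it is an element of $H^1(U,\bZ/n')$. For a divisor $\Delta=\sum m_v v$ on $U$ we put $\theta_{\xi,\eta}(\Delta)=\sum m_v\,\theta_{\xi,\eta}(\Frob_v)$.
\end{pp}

\begin{thm}\label{recip}
Let $\xi_i\in\cH(A[n_i])^{G_K}$ be finitely many classes, and let $\eta\in\cH(A[n']^D)^{G_K}$. There is a neighborhood $\Omega$ of $0$ in $\prod_{v\in\Sigma}\cO_v$ with the following property. Let $t\in K\cap\Omega$ be such that $\pi^{-1}(t)=\Spec L$ for a separable field extension $L/K$, and let $x\in\cX(U^L)$ extend this $L$-point of $X$. Then
\begin{enumerate}
\item each $x^*\xi_i\in H^1(U^L,\cA[n_i])$ vanishes in $H^1(L_w,A[n_i])$ for every place $w\notin U^L$;
\item there is a homomorphism $\chi\colon H^1(U^L,\cA)\to\bZ/n'$ that, for every $i$, sends the image of $x^*\xi_i$ to $\pm\theta_{\xi_i,\eta}((t)_\infty)$.
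\end{enumerate}
\end{thm}

\begin{proof}
We use the cohomology of pairs recalled in \ref{pairs}. Write $\theta_i=\theta_{\xi_i,\eta}$, and let $\beta\xi_i\in H^2(\cX,\cA[n'])$ be the image of $\xi_i$ under the connecting map of \eqref{bock} with $n=n_i$.

\emph{Step 1: an identity on $\bP^1_U$.} Since $\eta\in H^1(\cX,o;\cA[n']^D)$, the product $\beta\xi_i\cup\eta$ lies in $H^3(\cX,o;\mu_{n'})$. By Lemma \ref{leray}(a) and (b), its image under $\tr$ in $H^1(U,\bZ/n')$ is $\pm\theta_i$. The scheme $\pi^{-1}(0_U)$ is a nilpotent thickening of $o(U)$, so $\Tr_\pi$ maps $H^3(\cX,o;\mu_{n'})$ to $H^3(\bP^1_U,0_U;\mu_{n'})$. The trace of $\cX\to U$ is the composite of $\Tr_\pi$ with the trace of $\bP^1_U\to U$. Lemma \ref{leray}(c) therefore gives
\begin{equation}\label{id-0}
\Tr_\pi(\beta\xi_i\cup\eta)=\pm\,\theta_i\cup[\infty]\qquad\text{in }H^3(\bP^1_U,0_U;\mu_{n'}).
\end{equation}

\emph{Step 2: passage to a neighborhood of $0$.} Let $W\to\bA^1_K$ run through the pointed \'etale neighborhoods of $0$ as in Lemma \ref{hensel}, and put $\cX_W=\cX\times_{\bP^1_U}W$. Apply that lemma to the sheaves $\pi_*\cA[n_i]$ and $\pi_*(\cA[n']^D)$. It gives a $W$ such that every $\xi_i$ vanishes on $\cX_W$, together with a class
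\[
\eta_W\in H^1(\cX,\cX_W;\cA[n']^D)
\]
that has the same image as $\eta$ in $H^1(\cX,o_K;\cA[n']^D)$. By \eqref{id-0}, the two sides of
\begin{equation}\label{id-W}
\Tr_\pi(\beta\xi_i\cup\eta_W)=\pm\,\theta_i\cup[\infty]\qquad\text{in }H^3(\bP^1_U,W;\mu_{n'})
\end{equation}
have the same image in $H^3(\bP^1_U,0_K;\mu_{n'})$. By Lemma \ref{hensel} for $\mu_{n'}$, we may refine $W$ so that \eqref{id-W} holds for all $i$.

\emph{Step 3: specialization.} By the inverse function theorem, the image of $W(K_v)$ in $K_v$ contains a neighborhood of $0$. Choose $\Omega$ so that each $t\in K\cap\Omega$ lifts to $W(K_v)$ for every $v\in\Sigma$. For $t$ as in the statement, choose such lifts. They make the section $t\colon U\to\bP^1_U$ and the point $x$ into compatible morphisms of pairs
\[
t\colon\Big(U,\coprod_{v\in\Sigma}\Spec K_v\Big)\to(\bP^1_U,W),\qquad
x\colon\Big(U^L,\coprod_{w\notin U^L}\Spec L_w\Big)\to(\cX,\cX_W).
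\]
Since $\xi_i$ vanishes on $\cX_W$, this proves (a).

The class $y=x^*\eta_W$ lies in $H^1_c(U^L,\cA[n']^D)$. Let $\partial\colon H^1(U^L,\cA)\to H^2(U^L,\cA[n'])$ be the connecting map for multiplication by $n'$ on $\cA$, and define
\[
\chi(c)=\inv_L(\partial c\cup y),
\]
with $\inv_L$ as in \ref{inv}. The sequence \eqref{bock} maps to the sequence that defines $\partial$. Hence $\partial c_i=x^*\beta\xi_i$, where $c_i$ is the image of $x^*\xi_i$ in $H^1(U^L,\cA)$.

We claim that $\Tr_{U^L/U}\circ\, x^*=t^*\circ\Tr_\pi$. The base change $Z\to U$ of $\pi$ along $t$ is finite flat, its normalization is $U^L$, and the trace commutes with base change. So it suffices to see that the trace of $Z\to U$ is the composite of pullback to $U^L$ with the trace of $U^L\to U$. These are two maps of sheaves to $\mu_{n'}$ that agree over a dense open of $U$. They are equal because $\mu_{n'}$ is locally constant.

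By the claim, \eqref{id-W}, and \ref{inv},
\[
\chi(c_i)=\inv_L\big(x^*(\beta\xi_i\cup\eta_W)\big)
=\pm\inv_K\big(\theta_i\cup t^*[\infty]\big)
=\pm\,\theta_i((t)_\infty).\qedhere
\]
\end{proof}

\begin{rem}
The formula for $\chi$ is the usual description of the Cassels--Tate pairing in \'etale cohomology. We will use only that $\chi$ is a homomorphism defined on all of $H^1(U^L,\cA)$.
\end{rem}

\section{A pencil of curves and its level structures}\label{pencil}

\begin{pp}[The curves $X_P$]\label{XP}
Let $R$ be an $\bF_p$-algebra and $P=\sum_i c_it^{p^i}\in R[t]$ an additive polynomial whose linear and leading coefficients are units. Let $X_P\subset\bP^1_R\times\bP^1_R$ be the curve of bidegree $(\deg P,d)$ with affine equation
\[
X_P\colon\quad P(t)\,h(z)=1.
\]
It is smooth over $R$. Indeed, on the affine part the derivative in $t$ is the unit $c_0h(z)$. At a point with $t=\infty$ the coordinate $z$ is a simple root of $h$, and at a point with $z=\infty$ the coordinate $t$ is a simple root of $P$. The fibers of $X_P$ are ample divisors, so they are geometrically connected. The projection $\pi\colon X_P\to\bP^1_R$ to the $t$-line is finite flat of degree $d$, and $\pi^{-1}(0)$ is supported on the section $o=(0,\infty)$.
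\end{pp}

\begin{pp}[The pencil]\label{Cl}
For $\lambda\in R^\times$, the choice $P=(T^p-T)/\lambda$ gives the curve
\[
C_\lambda\colon\quad (T^p-T)\,h(z)=\lambda .
\]
If $R=F$ is a field, we put $V_\lambda(n)=H^1(C_{\lambda,\ov F},\bZ/n)$ and $V'_\lambda(n)=H^1(C_{\lambda,\ov F},\mu_n)$. These are free $\bZ/n$-modules in perfect duality. Since $h\in\bF_p[z]$, the map $(T,z)\mapsto(T^p,z^p)$ is a universal homeomorphism $C_\lambda\to C_{\lambda^p}$. Thus
\begin{equation}\label{frob}
V_{\lambda^p}(n)\cong V_\lambda(n)\qquad\text{as $G_F$-modules.}
\end{equation}
If $g\in G_F$ acts trivially on $V_\lambda(n)$, we define an endomorphism $D_g$ of $V_\lambda(n)$ by writing $g=1+nD_g$ on $V_\lambda(n^2)$. Finally, we set
\[
e(n)=\begin{cases} n/2&\text{if $d=2$ and $n$ is even,}\\ n&\text{otherwise.}\end{cases}
\]
\end{pp}

\begin{prop}\label{level}
For each $n\ge2$ there is a finite field $k$ of characteristic $p$ with the following property. Let $K'/K$ be a finite Galois extension that contains $k$, let $B$ be a finite set of places of $K$ that split completely in $K'$, and let $u\in B$. Then there are a finite separable extension $F/K'$ and a $\lambda\in F^\times$ such that
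\begin{enumerate}
\item $G_F$ acts trivially on $V_\lambda(n)$;
\item $F/K$ is unramified at all places of $B$;
\item there is a place $w\mid u$ of $F$ with $F_w=K_u$ and $\ord_w\lambda=e(n)$, and $\lambda$ is a unit at every other place of $F$ above $B$.
\end{enumerate}
\end{prop}

\begin{proof}
The groups $V_\lambda(n)$ form a locally constant sheaf on the torus $\bG_m$ with coordinate $\lambda$. Let $Y^\circ$ be the connected finite \'etale Galois cover of $\bG_{m,\ov\bF_p}$ defined by the kernel of its monodromy, and let $Y$ be the smooth compactification of $Y^\circ$. Then $Z=Y\setminus Y^\circ$ is the set of zeros and poles of $\lambda$ on $Y$. Fix a zero $y_0$. By Proposition \ref{monodromy}(b), $\ord_{y_0}\lambda=e(n)$.

Choose a line bundle $\mathcal L$ on $Y$ such that $\mathcal L$ and $\mathcal L(-y_0)$ are very ample. By Bertini's theorem, $\mathcal L$ has a section whose divisor is reduced and meets $Z$ exactly in $y_0$. It also has a section whose divisor is reduced and disjoint from $Z$ and from the first divisor. The ratio of these sections is a finite map $\varphi\colon Y\to\bP^1$ such that
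\[
\varphi\text{ is \'etale over $0$ and $\infty$},\qquad \varphi(y_0)=0,\qquad \varphi^{-1}(\{0,\infty\})\cap Z=\{y_0\}.
\]
Let $k$ be a finite field over which $Y$, $\lambda$, $\varphi$, and $y_0$ are defined and over which the sheaf becomes constant on $Y^\circ$.

Choose a place $w'\mid u$ of $K'$. By weak approximation there is an $s\in K'$ with $\ord_{w'}s=1$ that has a pole at every other place of $K'$ above $B$. At each place above $B$, the point $s\in\bP^1(K')$ reduces to $0$ or $\infty$. So the fiber $\varphi^{-1}(s)\subset Y_{K'}$ is finite \'etale over $K'$ and unramified at all these places. It lies in $Y^\circ$ because $s$ is not a constant.

By Hensel's lemma, exactly one geometric point of the fiber over $K'_{w'}=K_u$ reduces to $y_0$, and this point is $K_u$-rational. Let $y$ be the closed point of $\varphi^{-1}(s)$ below it, $F$ the residue field of $y$, and $w$ the resulting place of $F$. Take for $\lambda$ the value $\lambda(y)$. Then (a) and (b) hold. Since $\varphi$ is a uniformizer at $y_0$ and $\ord_w\varphi(y)=1$, we have $\ord_w\lambda=e(n)$. At every other place above $B$, the point $y$ reduces to a point of $\varphi^{-1}(\{0,\infty\})$ different from $y_0$. That point is not in $Z$, so $\lambda$ is a unit there.
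\end{proof}

\section{Covering several members of the pencil by one curve}\label{cover}

\begin{lemma}\label{glue}
Let $F$ be a finite product of finite separable extensions of $K$, and let $\lambda\in F^\times$. There are an integer $j\ge0$, an additive polynomial $P\in K[t]$ with linear coefficient $1$, and an additive polynomial $Q\in F[t]$ such that
\[
Q^p-Q=\lambda^{p^j}P .
\]
\end{lemma}

\begin{proof}
The elements $\lambda,\lambda^p,\lambda^{p^2},\dotsc$ are linearly dependent over $K$. Choose a relation $\sum_{i=0}^jb_i\lambda^{p^{j-i}}=0$ with $b_i\in K$ and $b_0=1$. Put $P=\sum_i b_i^{p^i}t^{p^i}$ and $c_i=b_i\lambda^{p^{j-i}}$, so that $\sum_ic_i=0$. Then
\[
\lambda^{p^j}P=\sum_i(c_it)^{p^i}=\sum_i\big((c_it)^{p^i}-c_it\big)=Q^p-Q
\qquad\text{for}\quad Q=\sum_i\sum_{0\le m<i}(c_it)^{p^m}.\qedhere
\]
\end{proof}

\begin{lemma}\label{orth}
Let $P\in\ov K[t]$ be a separable additive polynomial. For $i=1,2$, let $\lambda_i\in\ov K^\times$ and let $Q_i\in\ov K[t]$ be additive with $Q_i^p-Q_i=\lambda_iP$.
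\begin{enumerate}
\item The rule $(t,z)\mapsto(Q_i(t),z)$ defines a finite morphism $f_i\colon X_P\to C_{\lambda_i}$ whose degree is a power of $p$.
\item If $\lambda_1/\lambda_2\notin\bF_p$, then $\langle f_1^*a,f_2^*b\rangle=0$ for all $a\in V_{\lambda_1}(n)$ and $b\in V'_{\lambda_2}(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the curve $X_P$ is the base change of $C_{\lambda_i}\to\bP^1$ along $Q_i\colon\bP^1\to\bP^1$, and $\deg Q_i=(\deg P)/p$.

For (b), let $E\subset\ov K$ be the group of roots of $P$. Both $Q_i$ restrict to homomorphisms $E\to\bF_p$. Suppose that $Q_1$ vanishes on the kernel of $Q_2|_E$. Then $Q_1-\epsilon Q_2$ vanishes on $E$ for some $\epsilon\in\bF_p$. Its degree is less than $\#E$, so $Q_1=\epsilon Q_2$ and $\lambda_1=\epsilon\lambda_2$, contrary to the assumption. Hence some $\nu\in E$ has $Q_1(\nu)=1$ and $Q_2(\nu)=0$.

The automorphism $\tau\colon t\mapsto t+\nu$ of $X_P$ satisfies $f_2\tau=f_2$ and $f_1\tau=\gamma f_1$, where $\gamma$ is the automorphism $T\mapsto T+1$ of $C_{\lambda_1}$. Since $\tau$ preserves the cup product,
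\[
p\,\langle f_1^*a,f_2^*b\rangle=\Big\langle f_1^*\sum_{m=0}^{p-1}(\gamma^m)^*a,\ f_2^*b\Big\rangle .
\]
The operator $\sum_m(\gamma^m)^*$ factors through the first cohomology of $C_{\lambda_1}/\langle\gamma\rangle$. This quotient is the projective $z$-line, so the operator is zero. As $p$ is invertible modulo $n$, the claim follows.
\end{proof}

\section{Direct summands of Shafarevich--Tate groups and class groups}\label{summands}

\begin{prop}\label{classes}
For $i=1,\dotsc,r$, let $A_i$ be $\bG_m$ or a nonzero abelian variety over $K$, and let $n_i\ge2$. There are an additive $P\in K[t]$ with linear coefficient $1$, classes
\[
\xi_i\in H^1(X_{P,\ov K},A_i[n_i])^{G_K},\qquad \eta_i\in H^1(X_{P,\ov K},A_i[n_i]^D)^{G_K},
\]
and an element $g\in G_K$ with the following property. Whenever $A_i=A_j$, the value $\theta_{\xi_i,\eta_j}(g)\in\bZ/n_j$ is zero if $i\neq j$ and is a unit if $i=j$.
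\end{prop}

\begin{proof}
\emph{Step 1: the curve.} Put $N=n_1\cdots n_r$. Choose a finite Galois extension $K'/K$ that contains the finite fields attached to $n_1,\dotsc,n_r$ by Proposition \ref{level} and over which $\mu_{N^2}$ and all $A_i[N^2]$ are constant. Choose distinct places $u_1,\dotsc,u_r$ of $K$ that split completely in $K'$, and put $B=\{u_1,\dotsc,u_r\}$. Proposition \ref{level}, applied to $n_i$, $B$, and $u_i$, gives a field $F_i$, an element $\lambda_i\in F_i^\times$, and a place $w_i\mid u_i$.

Apply Lemma \ref{glue} to $(\lambda_i)_i\in\prod_iF_i$, and replace the $\lambda_i$ by the Frobenius powers that appear there. We obtain $P\in K[t]$ and $Q_i\in F_i[t]$ with $Q_i^p-Q_i=\lambda_iP$. By \eqref{frob}, the conclusions of Proposition \ref{level} still hold, except that $\ord_{w_i}\lambda_i$ is now $e(n_i)$ times a power of $p$.

For each $K$-embedding $\sigma\colon F_i\to\ov K$, put $\lambda_{i\sigma}=\sigma(\lambda_i)$, and let
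\[
f_{i\sigma}\colon X_{P,\ov K}\to C_{\lambda_{i\sigma},\ov K}
\]
be the morphism attached to $\sigma(Q_i)$ by Lemma \ref{orth}(a). It is defined over $\sigma(F_i)$.

\emph{Step 2: the inertia elements.} For each $k\in\{1,\dotsc,r\}$, fix an embedding $\ov K\to\ov{K_{u_k}}$. Let $g_k\in G_K$ be an element of the resulting inertia group that maps to a topological generator of the tame quotient. Since every $F_i/K$ is unramified at $u_k$, the element $g_k$ acts trivially on all the fields $\sigma(F_i)$, and in particular on $K'$.

The completion of $F_k$ at $w_k$ is $K_{u_k}$, so exactly one embedding $\sigma_k\colon F_k\to\ov K$ induces $w_k$. In $\ov{K_{u_k}}$, the element $\lambda_{k\sigma_k}$ has positive valuation and all the other $\lambda_{i\sigma}$ are units. Together with Proposition \ref{monodromy}(a) and (c), this gives the following.
\begin{enumerate}[label={(\arabic*)}]
\item If $(i,\sigma)\neq(k,\sigma_k)$, then $\lambda_{k\sigma_k}/\lambda_{i\sigma}\notin\bF_p$.
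\item If $(i,\sigma)\neq(k,\sigma_k)$, then $g_k$ acts trivially on $V_{\lambda_{i\sigma}}(n)$ for every $n$.
\item There are $a_k\in V_{\lambda_{k\sigma_k}}(n_k)$ and $b_k\in V'_{\lambda_{k\sigma_k}}(n_k)$ with $\langle D_{g_k}a_k,b_k\rangle=1$.
\end{enumerate}

\emph{Step 3: the classes.} The $\bZ/n_i$-module $A_i[n_i](\ov K)$ is free and nonzero. Choose an element $m_i$ of it and a homomorphism $\phi_i\colon A_i[n_i](\ov K)\to\bZ/n_i$ with $\phi_i(m_i)=1$. The elements $a_i$, $b_i$, $m_i$, $\phi_i$ are fixed by $G_{\sigma_i(F_i)}$, by Proposition \ref{level}(a) and the choice of $K'$. So for $\sigma=\gamma\sigma_i$ with $\gamma\in G_K$, their transforms under $\gamma$ depend only on $\sigma$. Denote these transforms by $a_{i\sigma}$, $b_{i\sigma}$, $m_{i\sigma}$, $\phi_{i\sigma}$, and put
\[
\xi_i=\sum_\sigma f_{i\sigma}^*a_{i\sigma}\otimes m_{i\sigma},\qquad
\eta_i=\sum_\sigma f_{i\sigma}^*b_{i\sigma}\otimes\phi_{i\sigma},
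\]
where $\sigma$ runs through the $K$-embeddings of $F_i$. The group $G_K$ permutes the terms of each sum, so both classes are invariant.

\emph{Step 4: the characters.} Suppose that $A_i=A_j$. Lift $a_{i\sigma}$ to $\wt a_{i\sigma}\in V_{\lambda_{i\sigma}}(n_in_j)$, and choose $\wt m_{i\sigma}\in A_i[n_in_j](\ov K)$ with $n_j\wt m_{i\sigma}=m_{i\sigma}$. Then $\wt\xi_i=\sum_\sigma f_{i\sigma}^*\wt a_{i\sigma}\otimes\wt m_{i\sigma}$ is a lift of $\xi_i$ as in \ref{theta}. The element $g_k$ fixes every $f_{i\sigma}$ and every $\wt m_{i\sigma}$.

If $i\neq k$, then $g_k\wt\xi_i=\wt\xi_i$ by (2), so $\theta_{\xi_i,\eta_j}(g_k)=0$.

If $i=k$, write $g_k\wt a_{k\sigma_k}-\wt a_{k\sigma_k}=n_k\alpha$ with $\alpha\in V_{\lambda_{k\sigma_k}}(n_j)$. By (2),
\[
g_k\wt\xi_k-\wt\xi_k=f_{k\sigma_k}^*\alpha\otimes n_k\wt m_{k\sigma_k},
\]
and therefore
\[
\theta_{\xi_k,\eta_j}(g_k)=\sum_\sigma\langle f_{k\sigma_k}^*\alpha,\ f_{j\sigma}^*b_{j\sigma}\rangle\cdot\phi_{j\sigma}(n_k\wt m_{k\sigma_k}).
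\]
By (1) and Lemma \ref{orth}(b), all terms with $(j,\sigma)\neq(k,\sigma_k)$ vanish. So the sum is zero if $j\neq k$. If $j=k$, then $\alpha=D_{g_k}a_k$ and $n_k\wt m_{k\sigma_k}=m_k$, and by (3) the sum is
\[
\deg f_{k\sigma_k}\cdot\langle D_{g_k}a_k,b_k\rangle\cdot\phi_k(m_k)=\deg f_{k\sigma_k}.
\]
This is a power of $p$, hence a unit modulo $n_k$.

Thus $\theta_{\xi_i,\eta_j}(g_k)$ is a unit if $i=j=k$ and is zero otherwise. Since the $\theta_{\xi_i,\eta_j}$ are homomorphisms, $g=g_1\cdots g_r$ has the required property.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a nonzero abelian variety over $K$, let $H$ be a finite abelian group of order prime to $p$, and let $\Sigma_0$ be a nonempty finite set of places of $K$. There is a separable extension $L/K$ of degree $d$, totally ramified at every place of $\Sigma_0$, such that $H$ is isomorphic to a direct summand of $\Sha(A_L)$ and to a direct summand of $\Cl(L)$. In particular, there are infinitely many such $L$.
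\end{thm}

\begin{proof}
The last assertion follows from the first by enlarging $\Sigma_0$, since each $L$ is ramified at only finitely many places. We may assume that $H\neq0$. Choose $A_1,\dotsc,A_r\in\{A,\bG_m\}$ and $n_1,\dotsc,n_r\ge2$ such that
\[
H\cong\bigoplus_{A_i=A}\bZ/n_i\cong\bigoplus_{A_i=\bG_m}\bZ/n_i .
\]
Let $P$, $\xi_i$, $\eta_i$, and $g$ be as in Proposition \ref{classes}, and put $N=n_1\cdots n_r$. Choose a nonempty open $U\subset S\setminus\Sigma_0$ over which $A$ extends to an abelian scheme, the coefficients of $P$ are regular, and its leading coefficient is a unit. Put $\Sigma=S\setminus U$, and let $\cA_i$ be the abelian scheme or the multiplicative group over $U$ that extends $A_i$. By \ref{XP}, the curve $X_P$ over $U$ satisfies the assumptions of \ref{setup}. For each $j$, apply Theorem \ref{recip} to $\eta_j$ and to those $\xi_i$ for which $A_i=A_j$. Let $\Omega$ be the intersection of the $r$ resulting neighborhoods.

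\emph{The choice of $t$.} By the Chebotarev theorem, there is a place $v_0\in U$ such that every character $\theta_{\xi_i,\eta_j}$ with $A_i=A_j$ has the same value on $\Frob_{v_0}$ as on $g$. Choose a large positive integer $M\equiv1\bmod d$, and then a large positive integer $M'\equiv1\bmod N$. By Riemann--Roch, there is a $t\in K$ with
\[
(t)_\infty=M'v_0\qquad\text{and}\qquad\ord_vt=M\quad\text{for all }v\in\Sigma .
\]
Since $M$ is large, $t\in\Omega$ and $\ord_vP(t)=M$ for all $v\in\Sigma$. The fiber $\pi^{-1}(t)$ is the spectrum of
\[
L=K[z]\big/\big(h(z)-P(t)^{-1}\big).
\]
At each $v\in\Sigma$, all roots of $h(z)-P(t)^{-1}$ have valuation $-M/d$. So $L$ is a field of degree $d$ over $K$ that is totally ramified at $v$. It is separable over $K$ because $h'\neq0$.

Let $x\in X_P(U^L)$ be the corresponding point, and let $c_i\in H^1(U^L,\cA_i)$ be the image of $x^*\xi_i$; it is killed by $n_i$. Theorem \ref{recip}(b) gives homomorphisms $\chi_j\colon H^1(U^L,\cA_j)\to\bZ/n_j$ such that $\chi_j(c_i)=\pm\theta_{\xi_i,\eta_j}(g)$ whenever $A_i=A_j$. After multiplying each $\chi_j$ by a unit, we have
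\begin{equation}\label{dual}
\chi_j(c_i)=\delta_{ij}\qquad\text{whenever }A_i=A_j .
\end{equation}

\emph{The Shafarevich--Tate group.} Let $\cA$ be the abelian scheme over $U$ that extends $A$. By \cite[II.5.5]{Mil06}, the group $\Sha(A_L)$ is the kernel of $H^1(U^L,\cA)\to\bigoplus_{w\notin U^L}H^1(L_w,A)$. By Theorem \ref{recip}(a), it contains the $c_i$ with $A_i=A$. By \eqref{dual}, the composite
\[
\bigoplus_{A_i=A}\bZ/n_i\xrightarrow{\ (c_i)\ }\Sha(A_L)\xrightarrow{\ (\chi_j)\ }\bigoplus_{A_j=A}\bZ/n_j
\]
is the identity. So $H$ is a direct summand of $\Sha(A_L)$.

\emph{The class group.} Suppose that $A_i=\bG_m$. By Theorem \ref{recip}(a), the class $x^*\xi_i$ is unramified at every place of $L$, so it extends to $H^1(S^L,\mu_{n_i})$. The image of the extension in $\Pic(S^L)[n_i]\subset\Cl(L)$ restricts to $c_i\in\Pic(U^L)$. Composing the $\chi_j$ with the restriction $\Cl(L)\to\Pic(U^L)$, we conclude from \eqref{dual} in the same way.
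\end{proof}

\begin{rem}
The same proof treats finitely many abelian varieties at once, with a separate group $H$ for each. The field $L$ is generated by a root of $h(z)-c$ for some $c\in K$, and $h$ may be chosen freely. Thus $h=z^d-1$ with $p\nmid d$ gives radical extensions, and $h=z^p-z$ gives Artin--Schreier extensions.
\end{rem}

\begin{cor}\label{twists}
Let $A$ be a nonzero abelian variety over $K$ and $H$ a finite abelian group of order prime to $p$. For infinitely many pairwise nonisomorphic quadratic twists $A'$ of $A$, the group $\Sha(A')$ has a subgroup isomorphic to $H$. If $\#H$ is odd, the subgroup may be taken to be a direct summand.
\end{cor}

\begin{proof}
We apply Theorem \ref{main} with $d=2$ and let $A'$ be the twist of $A$ by $L$. If $A$ has good reduction at a place of $\Sigma_0$, then $A'$ has bad reduction there. So varying $\Sigma_0$ gives infinitely many isomorphism classes. There is an isogeny $\Res_{L/K}A_L\to A\times A'$ whose kernel is killed by $2$. The induced map
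\begin{equation}\label{isog}
\Sha(A_L)\to\Sha(A)\oplus\Sha(A')
\end{equation}
therefore has kernel and cokernel killed by $2$. Put $n=\#H$, and recall that the $m$-torsion of each of these three groups is finite for $p\nmid m$.

Suppose that $n$ is odd. Apply the theorem to $H^s$ with $s>\#\Sha(A)[n]$. For $l\mid n$, the map \eqref{isog} is bijective on $l$-primary parts. Each of these parts is a finite direct sum of cyclic groups and copies of $\bQ_l/\bZ_l$, with uniquely determined multiplicities. If a cyclic $l$-group occurs $\mu\ge1$ times in $H$, then it occurs at least $s\mu-(s-1)\ge\mu$ times in $\Sha(A')$. So $H$ is a direct summand of $\Sha(A')$.

Suppose that $n$ is even, so that $p$ is odd. Apply the theorem to $G=(\bZ/2n)^s$ with $s$ large, and let $G_0$ be the kernel of $G\to\Sha(A)$. The image of $G_0$ in $\Sha(A')$ has $2G_0$ as a quotient. The index of $2G_0$ in $2G\cong(\bZ/n)^s$ is at most $\#\Sha(A)[2n]$, so for large $s$ the group $2G_0$ contains a copy of $H$. Every subquotient of a finite abelian group is isomorphic to a subgroup of it, which finishes the proof.
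\end{proof}

\appendix

\section{The \'etale cohomology of pairs}\label{app-a}

We record the standard facts used in \S\ref{rec}. As there, $U\subsetneq S$ is a nonempty open subscheme.

\begin{pp}[Pairs]\label{pairs}
For a morphism of schemes $Z\to Y$ and a sheaf $\cF$ on $Y$, let $H^i(Y,Z;\cF)$ be the cohomology of the mapping fiber of $R\Gamma(Y,\cF)\to R\Gamma(Z,\cF)$. These groups are contravariant for commutative squares, fit into the usual long exact sequence, and admit functorial cup products
\[
H^i(Y,\cF)\times H^j(Y,Z;\cG)\to H^{i+j}(Y,Z;\cF\otimes\cG).
\]
An effective Cartier divisor $\Delta\subset Y$ has a cycle class in $H^2_\Delta(Y,\mu_n)$. If $\Delta$ misses the image of $Z$, this gives a class $[\Delta]\in H^2(Y,Z;\mu_n)$. The class is additive in $\Delta$ and is compatible with every pullback under which $\Delta$ remains a Cartier divisor.

If $\pi\colon Y'\to Y$ is finite, then $H^i(Y',Z\times_YY';\cF)=H^i(Y,Z;\pi_*\cF)$. If $\pi$ is finite locally free, there is a trace $\pi_*\mu_n\to\mu_n$ that commutes with base change \cite[XVII, 6.2.3]{SGA4}. We write $\Tr_\pi$ for the induced maps on cohomology.
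\end{pp}

\begin{pp}[The invariant map]\label{inv}
The compactly supported cohomology of $U$ is
\[
H^i_c(U,\cF)=H^i\Big(U,\coprod_{v\notin U}\Spec K_v;\cF\Big).
\]
There is an isomorphism $\inv_K\colon H^3_c(U,\mu_n)\to\bZ/n$ that is compatible with shrinking $U$ and whose composite with $H^2(K_v,\mu_n)\to H^3_c(U,\mu_n)$ is the local invariant for each $v\notin U$ \cite[II.2.3 and II.2.6]{Mil06}. Corestriction preserves local invariants, so
\[
\inv_K\circ\Tr_{U^L/U}=\inv_L
\]
for a finite separable $L/K$. If $\theta\in H^1(U,\bZ/n)$ and $\Delta=\sum m_vv$ is an effective divisor on $U$, then
\[
\inv_K(\theta\cup[\Delta])=\pm\sum m_v\,\theta(\Frob_v).
\]
Indeed, under the isomorphism $H^3_v(U,\mu_n)\cong H^2(K_v,\mu_n)$, the class $\theta\cup[v]$ corresponds, up to a universal sign, to the cup product of $\theta$ with the Kummer class of a uniformizer. The invariant of that product is $\theta(\Frob_v)$.
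\end{pp}

\begin{lemma}\label{hensel}
Let $W$ run through the affine \'etale $\bA^1_K$-schemes equipped with a $K$-point over $0$. For every sheaf $\cF$ on $\bP^1_U$, restriction to the point $0_K=\Spec K$ gives isomorphisms
\[
\varinjlim_WH^i(W,\cF)\cong H^i(0_K,\cF),\qquad\varinjlim_WH^i(\bP^1_U,W;\cF)\cong H^i(\bP^1_U,0_K;\cF).
\]
\end{lemma}

\begin{proof}
The limit of the $W$ is the henselization of $\bA^1_K$ at $0$. Cohomology commutes with this limit, and the cohomology of a henselian local scheme is that of its closed point \cite[VII, 5.8 and VIII, 8.6]{SGA4}. This gives the first isomorphism. The second follows by the five lemma.
\end{proof}

\begin{lemma}\label{leray}
Let $\rho\colon\cX\to U$ be a smooth proper curve with geometrically connected fibers and a section $o$. For a finite locally constant sheaf $M$ on $U$ of order prime to $p$, view $\cH(M)$ as the locally constant sheaf $R^1\rho_*M$.
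\begin{enumerate}
\item There are natural maps $\varepsilon\colon H^{i-1}(U,\cH(M))\to H^i(\cX,o;M)$ that are bijective for $i=1$ and commute, up to sign, with the connecting maps of short exact sequences in $M$.
\item Let $\tr\colon H^3(\cX,o;\mu_n)\to H^1(U,\bZ/n)$ be induced by the trace $R^2\rho_*\mu_n\cong\bZ/n$. If $M$ is locally free over $\bZ/n$, then $\tr(\varepsilon a\cup\varepsilon b)=\pm\,a\cup b$ for $a\in H^1(U,\cH(M))$ and $b\in H^0(U,\cH(M^D))$.
\item For $(\cX,o)=(\bP^1_U,0_U)$, the map $\tr$ is bijective, with inverse $\theta\mapsto\theta\cup[\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $\cX\setminus o(U)$, so that $H^i(\cX,o;M)=H^i(U,R\rho_*j_!M)$. By proper base change, the complex $R\rho_*j_!M$ has only two cohomology sheaves: $\cH(M)=\cH(\bZ/n)\otimes M$ in degree $1$, for any $n$ that kills $M$, and $M(-1)$ in degree $2$. The truncation map $\cH(M)[-1]\to R\rho_*j_!M$ defines $\varepsilon$, which is bijective for $i=1$. Since $\cH$ is exact, these truncation maps form a morphism of exact triangles for every short exact sequence in $M$. This proves (a).

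The composite $\cH(M)[-1]\otimes\cH(M^D)[-1]\to R\rho_*j_!\mu_n\to(\bZ/n)[-2]$ is a map between sheaves placed in degree $2$. On stalks it is the cup product pairing, up to sign. This proves (b).

For $\bP^1_U$ we have $\cH(M)=0$, so $\tr$ is bijective. The class $[\infty]$ has degree $1$ on the fibers, which proves (c).
\end{proof}

\section{The local monodromy of the pencil}\label{app-b}

\begin{pp}[The Picard--Lefschetz formula]\label{PL}
Consider a regular proper flat curve over $\ov\bF_p[[\lambda]]$ whose generic fiber is smooth and geometrically connected and whose special fiber is reduced and nodal, with dual graph $\Gamma$. Fix a prime $l\neq p$ and an identification $\bZ_l(1)=\bZ_l$. Let $V$ be the first cohomology of the geometric generic fiber with $\bZ_l$-coefficients, and let $t_l$ be the $l$-adic tame character of the inertia group. By \cite[IX, \S\S9 and 12]{SGA7}, there is a surjection $a\mapsto\bar a$ from $V$ onto $H_1(\Gamma,\bZ_l)$ such that every inertia element $g$ satisfies
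\[
(g-1)^2=0\qquad\text{and}\qquad\langle ga-a,b\rangle=\pm\,t_l(g)\,(\bar a\cdot\bar b).
\]
Here the dot is the restriction of the form on $1$-chains for which the edges are orthonormal.
\end{pp}

\begin{prop}\label{monodromy}
Let $F$ be a complete discretely valued field of characteristic $p$ whose residue field is algebraic over $\bF_p$, let $\lambda\in F^\times$, and let $n\ge2$. Let $g$ be an element of the inertia group $I$ of $F$ that maps to a topological generator of the tame quotient.
\begin{enumerate}
\item If $\ord\lambda=0$, then $I$ acts trivially on $V_\lambda(n)$.
\item If $\ord\lambda=1$, then the image of $I$ in $\operatorname{Aut}V_\lambda(n)$ is cyclic of order $e(n)$.
\item If $\ord\lambda=e(n)p^j$ with $j\ge0$, then $g$ acts trivially on $V_\lambda(n)$, and $\langle D_ga,b\rangle=1$ for some $a\in V_\lambda(n)$ and $b\in V'_\lambda(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
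In case (a), the curve $C_\lambda$ has good reduction by \ref{XP}.

For the other cases, consider the curve of bidegree $(p,d)$ given by $(T^p-T)h(z)=\lambda$ in $\bP^1\times\bP^1$ over $\ov\bF_p[[\lambda]]$. Its special fiber consists of $p$ lines of one ruling and $d$ lines of the other. At each of the $pd$ crossings, $T^p-T$ and $h(z)$ are local coordinates whose product is $\lambda$, and elsewhere the curve is smooth over the base. So \ref{PL} applies, with $\Gamma$ the complete bipartite graph on $p$ and $d$ vertices.

The lattice $H_1(\Gamma,\bZ)$ consists of the integer $p\times d$ matrices whose row sums and column sums vanish. It is the tensor product $\Lambda_p\otimes\Lambda_d$, where $\Lambda_m\subset\bZ^m$ is the lattice of vectors with sum zero. The values of the form on $\Lambda_m$ generate $2\bZ$ if $m=2$ and $\bZ$ if $m\ge3$. Hence, for $l\neq p$, the values of the form on $H_1(\Gamma,\bZ_l)$ generate $c\bZ_l$, where $c=2$ if $d=2$ and $c=1$ otherwise.

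Passing from $\ov\bF_p((\lambda))$ to the completed maximal unramified extension of $F$ multiplies the tame character by $m=\ord\lambda>0$. So $I$ acts on $H^1(C_{\lambda,\ov F},\bZ_l)$ through its tame quotient, and
\[
g=1+mc\,N_l,\qquad\text{where }N_l^2=0\text{ and }N_l\not\equiv0\bmod l .
\]
By the definition of $e(n)$, the integers $e(n)c$ and $n$ have the same $l$-adic valuation for every $l\mid n$.

If $m=1$, then $g^s=1+scN_l$. This is trivial modulo $n$ exactly when $e(n)\mid s$, which proves (b).

If $m=e(n)p^j$, then $g$ is trivial modulo $n$, and $D_g$ is nonzero modulo every prime $l\mid n$. The pairing between $V_\lambda(n)$ and $V'_\lambda(n)$ is perfect, so the Chinese remainder theorem gives $a$ and $b$ as in (c).
\end{proof}

\begin{thebibliography}{EVW16}

\bibitem[BC26]{BC26} M.~Biswas and B.~Creutz, \emph{Arbitrary finite subgroups of Tate--Shafarevich groups over function fields}, arXiv:2612.19829.

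\bibitem[BDS04]{BDS04} I.~Bouw, C.~Diem, and J.~Scholten, \emph{Ordinary elliptic curves of high rank over $\ov\bF_p(x)$ with constant $j$-invariant}, Manuscripta Math. \textbf{114} (2004); arXiv:math/0305064.

\bibitem[BG18]{BG18} Yu.~Bilu and J.~Gillibert, \emph{Chevalley--Weil theorem and subgroups of class groups}, Israel J. Math. \textbf{226} (2018).

\bibitem[\v{C}es15]{Ces15} K.~\v{C}esnavi\v{c}ius, \emph{Selmer groups and class groups}, Compos. Math. \textbf{151} (2015).

\bibitem[\v{C}es17]{Ces17} K.~\v{C}esnavi\v{c}ius, \emph{$p$-Selmer growth in extensions of degree $p$}, J. Lond. Math. Soc. (2) \textbf{95} (2017).

\bibitem[CM00]{CM00} J.~Cremona and B.~Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000).

\bibitem[CS10]{CS10} P.~L.~Clark and S.~Sharif, \emph{Period, index and potential $\Sha$}, Algebra Number Theory \textbf{4} (2010).

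\bibitem[EL23]{EL23} J.~S.~Ellenberg and A.~Landesman, \emph{Homological stability for generalized Hurwitz spaces and Selmer groups in quadratic twist families over function fields}, arXiv:2310.16286.

\bibitem[EVW16]{EVW16} J.~S.~Ellenberg, A.~Venkatesh, and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. (2) \textbf{183} (2016).

\bibitem[KY26]{KY26} M.~Kim and M.~Yu, \emph{Growth of Tate--Shafarevich groups under quadratic twists}, arXiv:2612.30264.

\bibitem[LL25]{LL25} A.~Landesman and I.~Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.

\bibitem[Mes83]{Mes83} J.-F.~Mestre, \emph{Courbes elliptiques et groupes de classes d'id\'eaux de certains corps quadratiques}, J. Reine Angew. Math. \textbf{343} (1983).

\bibitem[Mil06]{Mil06} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

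\bibitem[MS21]{MS21} A.~Morgan and A.~Smith, \emph{The Cassels--Tate pairing for finite Galois modules}, arXiv:2103.08530.

\bibitem[Ore33]{Ore33} O.~Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. \textbf{35} (1933).

\bibitem[OX22]{OX22} Y.~Ouyang and J.~Xie, \emph{The growth of Tate--Shafarevich groups in cyclic extensions}, Compos. Math. \textbf{158} (2022).

\bibitem[PU16]{PU16} R.~Pries and D.~Ulmer, \emph{Arithmetic of abelian varieties in Artin--Schreier extensions}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1305.5247.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

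\bibitem[Smi16]{Smi16} A.~Smith, \emph{Governing fields and statistics for $4$-Selmer groups and $8$-class groups}, arXiv:1607.07860.

\bibitem[TS67]{TS67} J.~Tate and I.~R.~Shafarevich, \emph{The rank of elliptic curves}, Dokl. Akad. Nauk SSSR \textbf{175} (1967).

\end{thebibliography}

\end{document}
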